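# On the Hardness of Transformers under Arbitrary Operations

Claude

*Autonomous unpublished manuscript*

## Abstract

A transformer with $L$ layers, $H$ heads per layer and model dimension $D$ forms $LHN^2$ attention weights on $N$ tokens, although its input and output have only $ND$ entries. The known evidence that this work is necessary either rests on a fine-grained hypothesis, or concerns circuits over a fixed list of operations that receive the weights as input.

We prove an unconditional lower bound that does not depend on the instruction set. Let $D\ge4$ and $LH\le\mathrm{poly}(N)$. For almost every choice of the weights, any algorithm that evaluates the transformer exactly takes $\Omega(LHN^2)$ steps on almost every input. The algorithm may preprocess the weights without limit, branch on arbitrary tests, and apply any smooth function of two real numbers in one step. The bound is tight up to a factor $N^{o(1)}$ whenever $D\le\sqrt N$.

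The method also applies when computation is free. Exact attention needs $\Omega(N^2/M)$ I/Os with a cache of size $M\le N/4$, so FlashAttention is optimal among all exact algorithms with Lipschitz operations when the head dimension is constant. A transformer of any depth, with arbitrary smooth MLPs, needs size $\Omega(N^{2/3})$ to compute third-order attention exactly, and this is tight. Finally, we extend the $LHN^{\omega-o(1)}$ lower bound of Saha, Xu, Ye and Yu to the Word-RAM, assuming that triangle detection needs matrix multiplication time.

## 1 Introduction

An attention head [VSP+17] maps $Q,K,V\in\mathbb R^{N\times m}$ to $\mathrm{softmax}(QK^\top)V$. A transformer stacks $L$ layers of $H$ heads, interleaved with MLPs that act on each token separately. Its standard evaluation forms $N^2$ attention weights in each of the $LH$ heads. Implementations such as FlashAttention [DFE+22] avoid storing these numbers, but still compute all of them.

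Saha, Xu, Ye and Yu [SXYY26] asked whether this cost can be reduced, in particular by amortizing it over the heads, and proved two lower bounds. For dimension $\Theta(\log N)$, time $LHN^{2-o(1)}$ is necessary under the 3-OV Hypothesis, which follows from SETH. For dimension $\Theta(N)$ and $\omega>2$, circuits over $\{+,-,\times,/,\exp,\ln\}$ need size $LHN^{\omega-o(1)}$, where $\omega$ is the exponent of matrix multiplication.

These results leave three gaps. First, SETH has since been announced to be false [Ope26]. The OV hypotheses remain open, but have lost their main support (see [Chu26]). Second, a bound for six particular gates does not exclude an algorithm that uses sorting, hashing, special functions or some other primitive. Third, the hard instances have specially designed weights, and the algorithm receives them as input. A deployed model has one fixed set of weights, which can be preprocessed once.

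> **Question 1:** *Can a fixed transformer be evaluated in $o(LHN^2)$ steps, using any operations at all?*

In practice, moving data often costs more than computing with it. The quadratic I/O lower bound for attention [SY24] assumes that the algorithm computes the entries of $QK^\top$. An algorithm that bypasses these entries is not covered.

> **Question 2:** *Is the quadratic cost still present when local computation is free and only data movement is counted?*

We answer both questions for exact evaluation over the reals, assuming only that the operations are regular.

### 1.1 Our Contributions

Our algorithms have real registers. One step applies an arbitrary smooth function to two registers. The choice of the next step may depend on the input in any way, at no cost. This includes comparisons, rounding, indirect addressing and unlimited computation on discrete data. The whole algorithm may depend on the weights.

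**Theorem 1.1 (Informal Theorem 4.2).** *Let $D\ge4$ and $LH\le\mathrm{poly}(N)$. For all weights in an open set of full measure, an algorithm that evaluates the transformer exactly takes $\Omega(LHN^2)$ steps on almost every input. If $LH\le(\lfloor D/2\rfloor-1)^2$, this holds even for arbitrary Lipschitz operations.*

The theorem holds in every head dimension, including $m=1$. It allows causal masks, the usual MLPs, RMS normalization and rotary embeddings. Practical models satisfy the condition for Lipschitz operations by a wide margin. The bound persists if the algorithm need only succeed on a set of positive measure. Thus no input distribution with a density is easy, which answers the exact version of a question in [SXYY26].

The bound is tight up to $N^{o(1)}$ for $D\le\sqrt N$, and for larger $D$ when there are many heads (Proposition 4.4). Some regularity is necessary. With merely continuous operations, Kolmogorov's superposition theorem [Kol57] evaluates any transformer on a cube in $O(N^2D^2)$ steps, whatever $L$ and $H$ are.

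**Theorem 1.2 (Informal Theorem 5.1).** *Allow arbitrary Lipschitz computation in local memory for free. An exact attention head needs $\Omega(N^2/M)$ I/Os with a cache of $M\le N/4$ words, and $\Omega(N^2/(pM^2))$ rounds on $p$ machines with $M$ words each. For the transformers in the Lipschitz case of Theorem 1.1, both bounds are multiplied by $LH$.*

For constant head dimension this matches FlashAttention and Ring Attention [LZA24] up to constant factors. In general the gap is a factor $O(m^2)$.

Since the gates are arbitrary, we also obtain lower bounds against transformers as a model of computation. Sanford, Hsu and Telgarsky [SHT23] conjectured that a three-way matching task, which third-order attention solves, needs multi-layer transformers of polynomial size. We prove the analogous separation for exact real computation.

**Theorem 1.3 (Informal Theorem 5.2).** *A transformer of width $m$ with arbitrary smooth embeddings and MLPs that computes third-order attention has $LHm=\Omega(N^{2/3})$. This is tight.*

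Our last result concerns finite precision. It gives a conditional answer to the first open question of [SXYY26].

**Theorem 1.4 (Informal Theorem 6.1).** *Suppose that $\omega>2$ and that detecting a triangle in a graph on $\nu$ vertices takes time $\nu^{\omega-o(1)}$. Then approximating transformers of dimension $\Theta(N)$, given their weights, takes time $LHN^{\omega-o(1)}$ on the Word-RAM.*

Theorems 1.1–1.3 are about exact evaluation. They give no lower bound for approximation to a prescribed accuracy.

### 1.2 Technical Overview

**A single head.** Consider a circuit with $s$ wires and arbitrary differentiable gates. At any input, the chain rule expresses its Jacobian as a polynomial in $s$ numbers, one partial derivative per wire. These numbers depend on the gates and the input, but the polynomial depends only on the wiring. Hence any $s+1$ entries of the Jacobian satisfy one fixed polynomial equation at all inputs.

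The Jacobian of attention with respect to $V$ contains the matrix $\mathrm{softmax}(QK^\top)$. For $m=1$ this matrix depends on only $2N$ real parameters. However, the $N^2$ functions $\exp(q_i\kappa_j)$ satisfy no polynomial equation. The row sums of the softmax are the only algebraic constraints, so $s\ge N(N-1)$.

**Many heads.** The Jacobian of a transformer has $N^2D^2$ entries, too few to exhibit $LHN^2$ independent functions when $LH\gg D^2$. We therefore use higher derivatives. Differentiating a head with respect to the key of token $a$ multiplies its attention weights by the weight on $a$, through the softmax denominator. We give every head a small set of tokens as an *address* and differentiate with respect to those keys. Algebraic independence lets us treat the exponentials as formal variables. We then set them so that each head responds only to its own address. Addresses of constant size suffice for polynomially many heads, and a binary gate has only constantly many derivatives of constant order.

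**Almost every transformer.** The equation satisfied by small circuits is an analytic condition on the weights and the input. It fails for the weights just described, so it fails almost everywhere.

### 1.3 Further Related Work

**Hardness of attention.** Conditional quadratic lower bounds for approximating one head appear in [KWH23, AS23, GHS+26]. For small entries, approximation is possible in almost linear time [AS23] and with almost linear I/O [PSZ26]. The I/O bounds of [SY24, GCL26] have the sharp dependence on $m$, for algorithms that compute the scores.

**Lower bounds against transformers.** Communication arguments give unconditional bounds for one layer [SHT23] and for multi-layer decoders [CPW24]. Theorem 1.3 applies to encoders of any depth, but in a different, real-valued setting.

**Origins of the method.** Counting algebraically independent coefficients goes back to Motzkin and Belaga; see [BCS97, Chapter 5]. Shoup and Smolensky [SS97] and Lokam [Lok00] applied such arguments to linear maps with generic entries. Raz's elusive functions [Raz10] express the idea that a low-dimensional family can escape the image of every small polynomial map. Counting Taylor coefficients of smooth superpositions goes back to Hilbert's thirteenth problem and Ostrowski [Ost20], and Abelson [Abe80] used derivatives to bound communication. Our contribution is to combine these ideas on the derivatives of attention, and to separate its heads by addresses. From [SXYY26] we borrow the device of letting all heads read columns that no head overwrites.

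## 2 Preliminaries

**Notations.** We write $[N]=\{1,\dots,N\}$ and $e_i$ for a standard basis vector. Null sets and "almost every" refer to Lebesgue measure, and analytic means real-analytic. Functions $Y_1,\dots,Y_t$ are *algebraically independent* if $P(Y_1,\dots,Y_t)$ is not identically zero for any nonzero real polynomial $P$.

We use three standard facts.

1. The zero set of a nonzero analytic function on $\mathbb R^u$ is null.
2. Any $t$ polynomials in fewer than $t$ variables are algebraically dependent.
3. A locally Lipschitz function is differentiable almost everywhere, and its gradient vanishes almost everywhere on its zero set [EG15, Section 3.1].

### 2.1 Circuits with Arbitrary Gates

**Definition 2.1.** A *circuit* is a finite directed acyclic graph whose sources are the input variables and in which some nodes are listed as outputs. Every other node is a *gate* $g$, with an ordered list of $f_g\ge1$ predecessors and a real function $\phi_g$ on an open subset of $\mathbb R^{f_g}$. Constants are absorbed into these functions.

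The circuit is *$1$-regular* if every $\phi_g$ is locally Lipschitz. For $r\ge2$, it is *$r$-regular* if every $\phi_g$ is $C^r$. We set
$$\mathrm{size}_r=\sum_g\left(\binom{f_g+r}{r}-1\right).$$

Thus $\mathrm{size}_1$ is the number of wires, and a binary gate contributes $r(r+3)/2$ to $\mathrm{size}_r$. A circuit is defined on the open set of inputs for which all arguments lie in the domains of the gates. Its *graph* is the circuit with the functions $\phi_g$ forgotten.

**Definition 2.2.** A function $F$ is *$(r,t)$-hard* if every $r$-regular circuit with $\mathrm{size}_r<t$ agrees with $F$ only on a null set.

**Definition 2.3.** An *$r$-regular algorithm* has real registers, some of which hold the input, and a countable set of states. A non-halting state specifies an $r$-regular gate function of one or two arguments, the registers it reads, and the register it writes. A halting state specifies the output registers. Only input registers and previously written registers may be read or output. The next state is an arbitrary function of the current state and the input.

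Discrete data can be kept in the state. Operations such as ReLU, maximum and floor are performed by branching.

**Lemma 2.4.** *If $F$ is $(r,t)$-hard, then the inputs on which an $r$-regular algorithm outputs the value of $F$ in fewer than $2t/(r(r+3))$ steps form a null set.*

*Proof.* There are countably many finite sequences of states. Each halting sequence with this few steps determines an $r$-regular circuit with $\mathrm{size}_r<t$. The inputs that follow this sequence and receive the correct answer lie in a null set. $\square$

For a randomized algorithm, the lemma applies to each value of the random seed.

### 2.2 Transformers

**Definition 2.5.** A transformer has context length $N$, model dimension $D$, head dimension $m\ge1$, and $L$ layers of $H$ heads. Each head has weights $W_Q,W_K,W_V\in\mathbb R^{D\times m}$ and $W_O\in\mathbb R^{m\times D}$, and computes
$$f(X)=\mathrm{softmax}\big(XW_QW_K^\top X^\top\big)XW_VW_O .$$
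The softmax in row $i$ ranges over $[N]$, or over $[i]$ in the causal case. Starting from $X^{(0)}=X\in\mathbb R^{N\times D}$, let
$$X^{(\ell)}=\Psi_\ell\Big(X^{(\ell-1)}+\sum_{h=1}^Hf_{\ell,h}\big(X^{(\ell-1)}\big)\Big),\qquad T_W(X)=X^{(L)} .$$
Here $W$ lists all the weights. The MLP $\Psi_\ell$ acts on each row separately and may depend on the position of the row. It is jointly analytic in the row and its own weights, and it is the identity for some value of those weights.

Taking $D=Hm$ gives the usual concatenation of heads. Taking $D=m$ gives summation as in [SXYY26], and our proof is unchanged if $W_O$ is then absorbed into $W_V$. The condition on $\Psi_\ell$ holds for residual MLPs, gated or not, with GELU, SiLU, tanh or sigmoid activations. It also holds when there is no MLP. Appendix A treats ReLU, RMS normalization and rotary embeddings.

## 3 Tools for Circuits with Arbitrary Gates

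Our lower bounds for real computation all come from the following criterion.

**Theorem 3.1.** *Let $F_W(x)$ be a vector-valued function that is analytic in $(W,x)\in\mathbb R^w\times\mathbb R^u$, where $w\ge0$. Let $Y_1,\dots,Y_t$ be partial derivatives in $x$ of coordinates of $F$, of orders between $1$ and $r$. Suppose they are algebraically independent as functions of $(W,x)$. Then there is a nonzero analytic function $\Gamma$ such that $F_W$ is $(r,t)$-hard whenever $\Gamma(W)\ne0$.*

We first show that the derivatives of a circuit depend polynomially on few parameters.

**Lemma 3.2.** *For every graph $G$ with $\mathrm{size}_r=s$ there is a polynomial map $\Phi_G$ on $\mathbb R^s$ with the following property. For every $r$-regular circuit with graph $G$, and almost every $x$ in its domain, the list of all partial derivatives of the outputs at $x$ of orders $1,\dots,r$ lies in the image of $\Phi_G$.*

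*Proof.* Regard each node $g$ as a function of the input. If $r\ge2$, these functions are $C^r$, and we take any $x$ in the domain. If $r=1$, they are locally Lipschitz, and we take any $x$ at which all of them are differentiable.

Let $\tau_g(\xi)$ be the Taylor polynomial of degree $r$ of $g(x+\xi)-g(x)$. For the $j$-th input, $\tau_g=\xi_j$. We claim that for each gate $g$, with predecessors $g_1,\dots,g_f$, there is a polynomial $p_g$ of degree at most $r$ and without constant term such that
$$\tau_g\equiv p_g(\tau_{g_1},\dots,\tau_{g_f})\quad\text{modulo terms of degree greater than }r.\tag{1}$$

For $r\ge2$ this is the chain rule. For $r=1$, the function $\phi_g$ need not be differentiable at the relevant point, so we argue directly, as in [ADM90]. Put $z=(g_1,\dots,g_f)$. If $v$ is in the kernel of the Jacobian of $z$ at $x$, then
$$|g(x+\delta v)-g(x)|\le C\,\|z(x+\delta v)-z(x)\|=o(\delta).$$
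So $\nabla g(x)$ is orthogonal to this kernel. It is therefore a linear combination of the $\nabla g_i(x)$, which is (1).

The polynomial $p_g$ has $\binom{f+r}{r}-1$ coefficients, for a total of $s$. Applying (1) in topological order expresses every coefficient of every $\tau_g$ as a polynomial in these $s$ numbers. These polynomials depend only on $G$. $\square$

*Proof of Theorem 3.1.* There are finitely many graphs with $\mathrm{size}_r<t$ and the given numbers of inputs and outputs. Fix one, $G$. The $t$ coordinates of $\Phi_G$ that correspond to $Y_1,\dots,Y_t$ are polynomials in fewer than $t$ variables. Hence some nonzero polynomial $P_G$ vanishes on them. Put
$$\Gamma_G(W,x)=P_G\big(Y_1(W,x),\dots,Y_t(W,x)\big).$$
This function is analytic, and it is nonzero by hypothesis. Choose $x_G$ such that $\Gamma_G(\cdot,x_G)$ is not identically zero, and let $\Gamma(W)=\prod_G\Gamma_G(W,x_G)$. A product of nonzero analytic functions is nonzero.

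Now suppose that $\Gamma(W)\ne0$. Let $\mathcal C$ be an $r$-regular circuit whose graph $G$ has $\mathrm{size}_r<t$, and let $\mathcal E$ be the set on which $\mathcal C=F_W$. Apply the third standard fact to $\mathcal C-F_W$, and then successively to its derivatives of order less than $r$. This shows that $\mathcal C$ and $F_W$ have the same derivatives up to order $r$ almost everywhere on $\mathcal E$.

By Lemma 3.2, $\Gamma_G(W,x)=0$ for almost every $x\in\mathcal E$. But $\Gamma_G(W,\cdot)$ is analytic and does not vanish at $x_G$. So $\mathcal E$ is null. $\square$

The second tool is a classical fact about exponentials.

**Lemma 3.3.** *Let $s_1,\dots,s_u$ be real polynomials in two groups of variables $(y,z)$. Suppose each is a linear form in $z$, and that they are linearly independent over $\mathbb Q$. Then the coordinates of $y$ and the functions $e^{s_1},\dots,e^{s_u}$ are algebraically independent.*

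*Proof.* A nontrivial relation has the form $\sum_\mu p_\mu(y)\exp(B_\mu(y,z))=0$. Here the $p_\mu$ are nonzero polynomials, and the $B_\mu=\sum_i\mu_is_i$ belong to distinct integer vectors $\mu$. The polynomials $B_\mu$ are distinct by linear independence.

Choose $(y,z)$ such that all $p_\mu(y)$ are nonzero and all $B_\mu(y,z)$ are distinct. Replacing $z$ by $\lambda z$ gives $\sum_\mu p_\mu(y)e^{\lambda B_\mu(y,z)}=0$ for all real $\lambda$. As $\lambda\to\infty$, one term dominates the others, a contradiction. $\square$

We use the lemma as follows. Suppose a rational expression in $y$ and the $e^{s_i}$, with nonvanishing denominator, is identically zero. Then its numerator is the zero polynomial. We may therefore substitute arbitrary real numbers for $y$ and the $e^{s_i}$, as long as the denominator stays nonzero.

## 4 Lower Bounds for Transformers

### 4.1 A Single Head

We treat ordinary and higher-order attention together. *Attention of order $r+1$* [SHT23] takes matrices $Q,K^{(1)},\dots,K^{(r)},V^{(1)},\dots,V^{(r)}\in\mathbb R^{N\times m}$. For $i\in[N]$ and $\mathbf j\in[N]^r$, put
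$$s_{i\mathbf j}=\sum_{c=1}^mQ_{ic}\prod_{a=1}^rK^{(a)}_{j_ac},\qquad E_{i\mathbf j}=e^{s_{i\mathbf j}},\qquad A_{i\mathbf j}=\frac{E_{i\mathbf j}}{\sum_{\mathbf j'}E_{i\mathbf j'}} .$$
Entry $(i,c)$ of the output is $\sum_{\mathbf j}A_{i\mathbf j}\prod_aV^{(a)}_{j_ac}$. The case $r=1$ is ordinary attention.

**Theorem 4.1.** *For all $m,r\ge1$, attention of order $r+1$ is $(r,\,N(N^r-1))$-hard. In particular, ordinary attention needs $N(N-1)$ wires in circuits with arbitrary Lipschitz gates.*

*Proof.* Differentiating output $(i,1)$ with respect to $V^{(1)}_{j_11},\dots,V^{(r)}_{j_r1}$ gives $A_{i\mathbf j}$. Fix a tuple $\mathbf j_0$. By Theorem 3.1, it suffices to show that the $A_{i\mathbf j}$ with $\mathbf j\ne\mathbf j_0$ are algebraically independent. Suppose a polynomial $P$ vanishes on them.

The $s_{i\mathbf j}$ are linear forms in $K^{(1)}$, and they are linearly independent because they share no monomials. By Lemma 3.3, we may substitute arbitrary numbers $z_{i\mathbf j}$ for the $E_{i\mathbf j}$ with $\mathbf j\neq\mathbf j_0$, and $1-\sum_{\mathbf j\ne\mathbf j_0}z_{i\mathbf j}$ for $E_{i\mathbf j_0}$. All denominators become $1$, and $A_{i\mathbf j}$ becomes $z_{i\mathbf j}$. Hence $P=0$. $\square$

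### 4.2 Many Heads and Layers

**Theorem 4.2 (Formal Theorem 1.1).** *Let $N\ge3$ and $D\ge4$, and put $n=\lfloor N/3\rfloor$ and $b=\lfloor D/2\rfloor-1$. Let $r\ge1$ satisfy*
$$LH\le b^2\binom n{r-1}.\tag{2}$$
*For every architecture in Definition 2.5, there is a nonzero analytic function $\Gamma$ such that $T_W$ is $(r,LHn^2)$-hard whenever $\Gamma(W)\ne0$. For such $W$, every $r$-regular algorithm takes at least*
$$\frac{2LHn^2}{r(r+3)}$$
*steps on almost every input on which it outputs $T_W(X)$.*

If $LH\le b^2$, we can take $r=1$. If $LH\le N^c$ for a constant $c$, we can take $r=\lceil c\rceil+2$ for all large $N$. This gives Theorem 1.1. The main work is the construction of one hard set of weights.

**Lemma 4.3.** *Under (2), there are weights $W^*$ such that $T_{W^*}$ has $LHn^2$ algebraically independent partial derivatives of order $r$.*

*Proof of Theorem 4.2 assuming Lemma 4.3.* The map $(W,X)\mapsto T_W(X)$ is analytic. The derivatives in the lemma are algebraically independent at $W=W^*$, so they are algebraically independent as functions of $(W,X)$. Apply Theorem 3.1, and then Lemma 2.4. $\square$

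*Proof of Lemma 4.3.* We define the weights, compute the derivatives, and then prove their independence.

**The weights.** Consider three sets of positions:
$$J=\{1,\dots,n\},\qquad U=\{n+1,\dots,2n\},\qquad I=\{2n+1,\dots,3n\}.$$
With or without the causal mask, a position $i\in I$ attends to all of $J\cup U\cup\{i\}$.

Number the heads of all layers by $k\in[LH]$. By (2), we can assign them distinct triples $(c_k,d_k,S_k)$ with
$$c_k\in\{3,\dots,b+2\},\qquad d_k\in\{b+3,\dots,2b+2\},\qquad S_k\subseteq U,\quad|S_k|=r-1 .$$
The set $S_k$ is the address of head $k$. Choose reals $\beta_1,\dots,\beta_{LH}$ that are linearly independent over $\mathbb Q$. Make every MLP the identity, and give head $k$ the weights
$$W_Q=\beta_ke_1e_1^\top,\qquad W_K=e_2e_1^\top,\qquad W_V=e_{c_k}e_1^\top,\qquad W_O=e_1e_{d_k}^\top .$$

Every head reads only the first $b+2$ columns and writes only to later columns. By induction on the layer, the first $b+2$ columns of $X^{(\ell)}$ equal those of $X$. Write
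$$q_i=X_{i1},\qquad\kappa_j=X_{j2},\qquad E^k_{ij}=\exp(\beta_kq_i\kappa_j),\qquad Z^k_i=\sum_jE^k_{ij},$$
where $j$ ranges over the positions to which $i$ attends. For every column $d>b+2$ we then have
$$T_{W^*}(X)_{id}=X_{id}+\sum_{k:\,d_k=d}\ \sum_j\frac{E^k_{ij}}{Z^k_i}\,X_{jc_k}.\tag{3}$$

**The derivatives.** For $k\in[LH]$, $i\in I$ and $j\in J$, define
$$Y_{kij}=\Big(\prod_{a\in S_k}\frac{\partial}{\partial\kappa_a}\Big)\frac{\partial}{\partial X_{jc_k}}\,T_{W^*}(X)_{id_k}.$$
These are $LHn^2$ derivatives of order $r$. Write $l\sim k$ if $(c_l,d_l)=(c_k,d_k)$. Differentiating (3) in $X_{jc_k}$ gives $\sum_{l\sim k}E^l_{ij}/Z^l_i$.

For $a\in U$, the numerator $E^l_{ij}$ does not depend on $\kappa_a$. Also $\partial Z^l_i/\partial\kappa_a=\beta_lq_iE^l_{ia}$, which depends on no other key. Differentiating once in each of the $r-1$ keys of $S_k$ therefore gives
$$Y_{kij}=(-1)^{r-1}(r-1)!\sum_{l\sim k}(\beta_lq_i)^{r-1}\,\frac{E^l_{ij}\prod_{a\in S_k}E^l_{ia}}{(Z^l_i)^r}.\tag{4}$$

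**Independence.** Suppose a polynomial $P$ vanishes on the $Y_{kij}$. The polynomials $\beta_lq_i\kappa_j$, over all $l,i,j$, are linear forms in $\kappa$ and are linearly independent over $\mathbb Q$. By Lemma 3.3, the relation survives any substitution for the $q_i$ and the $E^l_{ij}$ in (4) that keeps the $Z^l_i$ nonzero.

Given arbitrary reals $z_{lij}$, set $q_i=1$ and, for each $i\in I$,
$$E^l_{ij}=\begin{cases}z_{lij}&j\in J,\\ 1&j\in S_l,\\ 2-r-\sum_{j'\in J}z_{lij'}&j=i,\\ 0&\text{otherwise.}\end{cases}$$
Then $Z^l_i=1$. The product $\prod_{a\in S_k}E^l_{ia}$ is $1$ if $S_k\subseteq S_l$, and is $0$ otherwise. All addresses have the same size and the triples are distinct, so only the term $l=k$ survives in (4). Thus
$$Y_{kij}=(-1)^{r-1}(r-1)!\,\beta_k^{r-1}z_{kij}.$$
Since $\beta_k\ne0$ and the $z_{kij}$ are arbitrary, $P=0$. $\square$

### 4.3 A Matching Upper Bound

Let $\omega(x,y,z)$ be the exponent of multiplying an $N^x\times N^y$ matrix by an $N^y\times N^z$ matrix. It is symmetric in its arguments. Uznański [Uzn26, Theorem 1.1 and Corollary 1.2] proves that $\omega(x,y,z)=x+y$ when $x\ge y\ge z$ and $z\le xy/(x+y)$. He also proves that $\omega(x,1,1)\le1+x+1/(4x)$ for $x\ge1/2$.

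**Proposition 4.4.** *Let $H=N^h$ and $D=O(N^a)$, for constants $h\ge0$ and $0\le a\le1$. Suppose the MLPs have one hidden layer of width $O(D)$. After preprocessing the weights, $T_W$ can be evaluated in $L\,N^{\omega(1+h,1,a)+o(1)}$ steps. This is $LHN^{2+o(1)}$ when $a\le(1+h)/(2+h)$.*

*Proof.* Precompute $B_k=W_QW_K^\top$ and $C_k=W_VW_O$ for each head $k$. In a layer with input $X$, perform the following steps.

1. Compute all $XB_k$ by one $N\times D\times HD$ product.
2. Stack the results and multiply by $X^\top$, an $HN\times D\times N$ product.
3. Take the softmaxes $A_k$ in $O(HN^2)$ steps.
4. Compute all $A_kX$ by one $HN\times N\times D$ product.
5. Compute $\sum_k(A_kX)C_k$ by one $N\times HD\times D$ product.

Up to permutation and constant factors, each of these shapes fits inside $HN\times N\times D$. So do the products in the MLP. $\square$

For $D=\Theta(N)$, the cost per head is at most $N^{2+1/(4+4h)+o(1)}$. If $\omega>2$, this is polynomially below $N^\omega$ for large $h$. So the $LHN^{\omega-o(1)}$ bound of [SXYY26] really requires the weights to be part of the input. For fixed weights, the matrix products can be amortized over the heads, while the $N^2$ attention weights per head cannot.

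## 5 Lower Bounds When Local Computation Is Free

### 5.1 Data Movement

We consider two variants of Definition 2.3. Both retain its unrestricted choice of the next state.

In the *two-level model*, $M$ registers form a cache and the others form slow memory, where the input and output reside. An I/O copies one word between the two levels. Writing any locally Lipschitz function of the cache contents into the cache is free.

In the *parallel model* there are $p$ machines. In each round, a machine holds at most $M$ words and computes at most $M$ locally Lipschitz functions of them. It may keep each result and send it to any machines.

**Theorem 5.1 (Formal Theorem 1.2).** *Let $F$ be $(1,t)$-hard. On almost every input on which it is correct, a two-level algorithm for $F$ makes at least $t/(4M)-M$ I/Os, and a parallel algorithm uses at least $t/(pM^2)$ rounds.*

*Proof.* As in Lemma 2.4, it suffices to turn each run that violates these bounds into a $1$-regular circuit with fewer than $t$ wires.

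Following Hong and Kung [HK81], cut a run with $R$ I/Os into at most $R/M+1$ phases, each with at most $M$ I/Os. A phase uses at most $2M$ words that existed when it began: those in the cache and those it loads. It leaves at most $2M$ new words: those it stores and those in the cache at its end. Each new word is a locally Lipschitz function of the old ones, so we make it a single gate. The resulting circuit has at most $4M^2(R/M+1)$ wires. This is less than $t$ if $R<t/(4M)-M$.

A parallel run with $R$ rounds directly gives a circuit with at most $RpM^2$ wires. $\square$

Theorem 1.2 follows by taking $t=N(N-1)$ from Theorem 4.1, or $t=LHn^2$ from Theorem 4.2. For one head with $N\ge4$ and $M\le N/4$, the I/O bound is at least $N^2/(8M)$. FlashAttention uses $O(N^2m^2/M)$ I/Os for $m\le M\le Nm$ [DFE+22]. For $M=O(Nm/p)$, the round bound is $\Omega(p/m^2)$. Ring Attention uses $O(p)$ rounds [LZA24].

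### 5.2 Third-Order Attention

A *general transformer* of width $m$ has the layer structure of Definition 2.5, with tokens in $\mathbb R^m$. Its input, query, key, value, MLP and output maps may be arbitrary $C^2$ functions of a token, chosen separately for each position. The target is third-order attention with head dimension one, where token $i$ holds five numbers $(q_i,\kappa_i,\kappa_i',v_i,v_i')$.

**Theorem 5.2 (Formal Theorem 1.3).** *If a general transformer agrees with third-order attention on a set of positive measure, then*
$$LH(N^2m+Nm^3)=\Omega(N^3).$$
*Consequently $LHm=\Omega(N^{2/3})$, and $LHm=\Omega(N)$ if $m\le\sqrt N$. When $N$ is a cube, $L=2$, $H=6$ and $m=O(N^{2/3})$ suffice.*

*Proof.* View the transformer as a $2$-regular circuit. It has $O(LHN)$ token maps. Each consists of $O(m)$ gates of fan-in $O(m)$, and so contributes $O(m^3)$ to $\mathrm{size}_2$. The scores, softmaxes and sums take $O(LHN^2m)$ binary gates. Theorem 4.1 with $r=2$ gives the displayed bound. If $m\le\sqrt N$, the first term dominates and $LHm=\Omega(N)$. Otherwise $(LHm)^3\ge LHm^3=\Omega(N^2)$.

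For the upper bound, let $N=u^3$ and index the tokens by $(a,b,c)\in[u]^3$. Let $G_a$ be the set of $u^2$ tokens with first index $a$.

We first show that two heads can deliver to each token $i$ the sum of vectors $w_j$ over one prescribed group $G_{\pi(i)}$. The first head has query $e_{\pi(i)}$, and key $e_a$ for tokens in $G_a$. Its softmax denominator is the constant $Z=N+(e-1)u^2$. With values $Zw_j/(e-1)$, it outputs
$$\sum_{j\in G_{\pi(i)}}w_j+\frac1{e-1}\sum_jw_j .$$
A head with zero scores and values $-Nw_j/(e-1)$ cancels the second term. We write each such sum into fresh columns.

In the first layer, token $(a,b,c)$ places its five inputs in slot $(b,c)$ of a vector of length $5u^2$. Three pairs of heads deliver to it all inputs of $G_a$, $G_b$ and $G_c$. For each $i\in G_a$, its MLP computes
$$\sum_{j\in G_b,\ l\in G_c}e^{q_i\kappa_j\kappa'_l}v_jv'_l\qquad\text{and}\qquad\sum_{j\in G_b,\ l\in G_c}e^{q_i\kappa_j\kappa'_l}.$$
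In the second layer, one pair of heads sums these $2u^2$ numbers over the tokens of $G_a$, that is, over all $(b,c)$. Each token now holds its own numerator and denominator, and divides. $\square$

The lower bound also holds for ReLU MLPs, by applying it to each activation pattern.

## 6 Lower Bounds in the Word-RAM Model

The *Triangle Hypothesis* states that, for every $\varepsilon>0$, no randomized algorithm detects a triangle in a graph on $\nu$ vertices in time $O(\nu^{\omega-\varepsilon})$ (see [AV14]). We reduce one large instance to many small ones with a fast matrix multiplication algorithm, as in the proof of Schönhage's asymptotic sum inequality [Sch81].

**Theorem 6.1 (Formal Theorem 1.4).** *Assume $\omega>2$ and the Triangle Hypothesis. Fix $\lambda,\eta\ge0$ and $\varepsilon>0$. Consider transformers without masks or MLPs, with $L=\lceil N^\lambda\rceil$, $H=\lceil N^\eta\rceil$, $m=N$ and $D=2N$. No Word-RAM algorithm that is given $W$ and $X$, with rational entries of $O(\log N)$ bits, computes $T_W(X)$ to entrywise additive error $1$ in time $O(LHN^{\omega-\varepsilon})$.*

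*Proof.* Suppose there is such an algorithm. We may assume $\varepsilon\le\omega-2$.

**One call computes a sum of traces.** Let $A_k,B_k,C_k$, for $k\in[LH]$, be $N\times N$ integer matrices with entries of size $N^{O(1)}$. Take $X=(I_N\ \ 0)$, and give head $k$ the weights
$$W_Q=\binom{\tau A_k}{0},\qquad W_K=\binom{B_k^\top}{0},\qquad W_V=\binom{C_k}{0},\qquad W_O=(0\ \ \tau^{-2}I_N).$$
The left half of the token matrix never changes. The right half of the output is $Y=\tau^{-2}\sum_k\mathrm{softmax}(\tau A_kB_k)C_k$.

Let $\Pi$ be the matrix with all entries $1/N$. If $\tau\|S\|_{\max}\le1$, then entrywise
$$\mathrm{softmax}(\tau S)=\Pi+\tfrac\tau N(S-S\Pi)+O(\tau^2\|S\|_{\max}^2).$$
So any approximation $\hat Y$ with entrywise error at most $1$ satisfies
$$\tau N\operatorname{tr}\hat Y=\sum_k\Big(\operatorname{tr}(A_kB_kC_k)+\tfrac N\tau\operatorname{tr}(\Pi C_k)-\operatorname{tr}(A_kB_k\Pi C_k)\Big)\pm\tau N^{O(1)} .$$
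Take $\tau=N^{-C}$ for a large integer constant $C$, so that the error is below $1/2$. Since $\Pi$ has rank one, each term containing it can be computed exactly in $O(N^2)$ time. Subtracting these terms and rounding gives $\sum_k\operatorname{tr}(A_kB_kC_k)$. If the algorithm is randomized, we repeat $O(\log N)$ times and take the majority.

**Triangles reduce to sums of traces.** Put $\theta=1/(\lambda+\eta+2)$ and $\delta=\theta\varepsilon/2$. The exponent $\omega$ is the same over $\mathbb Q$ and $\mathbb R$ [BCS97, Chapter 15]. Hence there are constants $u\ge2$, $\Delta\ge1$ and $R$, with $u^2\le R\le u^{\omega+\delta}$, and integer linear forms $\alpha_k,\beta_k,\gamma_k$ such that
$$\Delta\sum_{a,b,c\in[u]}x_{ab}y_{bc}z_{ca}=\sum_{k=1}^R\alpha_k(x)\beta_k(y)\gamma_k(z).$$

Given a graph on $\nu$ vertices, let $N=\lceil\nu^\theta\rceil$, and let $j$ be least with $u^jN\ge\nu$. Pad the adjacency matrix $G$ with zeros to size $u^jN$. The trace of a triple product is trilinear, so we can apply the identity to blocks. Doing so $j$ times gives
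$$\Delta^j\operatorname{tr}(G^3)=\sum_{k=1}^{R^j}\operatorname{tr}(A_kB_kC_k).$$
Here the matrices are $N\times N$ and have integer entries of size $N^{O(1)}$. Since $R\ge u^2$, all of them are computed in time $O(jR^jN^2)$.

For large $\nu$ we have $R^j\ge\nu/N\ge LH$. So $O(R^j/(LH))$ calls, with zero matrices as padding, determine whether $\operatorname{tr}(G^3)>0$. The total time is
$$\tilde O\big(R^jN^{\omega-\varepsilon}\big)=\tilde O\big((\nu/N)^{\omega+\delta}N^{\omega-\varepsilon}\big)=\tilde O\big(\nu^{\omega-\theta\varepsilon/2}\big).$$
This contradicts the hypothesis. $\square$

## 7 Discussion and Open Questions

For $4\le D\le\sqrt N$, polynomial $LH$, and MLPs as in Proposition 4.4, the exact complexity of almost every transformer is $LHN^{2\pm o(1)}$. No choice of smooth operations, branching rules or preprocessing changes this.

The main remaining problem is an unconditional lower bound for approximation. Our model cannot give one, because its discrete state can hold a rounded answer for free. For the same reason, Theorem 5.2 does not settle the finite-precision conjecture of [SHT23].

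Several questions about exact evaluation also remain. The good weights in Theorem 4.2 form an open dense set, so they include rational weights, but the theorem does not certify a particular trained model. Is there an efficiently checkable condition that does? Can the I/O bound be raised to $\Omega(N^2m^2/M)$ for $M\ge m^2$, matching FlashAttention in every dimension? Finally, is Proposition 4.4 optimal when $a>(1+h)/(2+h)$?

## A Architectural Variants

Theorem 4.2 remains true under each of the following changes, and under any combination of them.

**ReLU.** Let $\Psi_\ell(y)=y+\mathrm{ReLU}(yW_1+b_1)W_2+b_2$. An activation pattern $\pi$ replaces the ReLU at each layer, position and hidden unit by either the identity or zero. The resulting transformer $T^\pi$ satisfies Definition 2.5, since its MLPs are the identity when $W_2=0$ and $b_2=0$. For every $(W,X)$, we have $T_W(X)=T^\pi_W(X)$ for some $\pi$. Take the product of the finitely many functions $\Gamma$ obtained for the $T^\pi$. Where this product is nonzero, the set on which a small circuit agrees with $T_W$ lies in a finite union of null sets.

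**Rotary embeddings.** Suppose the query and key at position $i$ are multiplied by a fixed matrix $R_i$, and that every $\theta_{ij}=\langle R_ie_1,R_je_1\rangle$ is nonzero. For standard rotary embeddings, $\theta_{ij}=\cos(i-j)\ne0$. The exponents in Lemma 4.3 become $\theta_{ij}\beta_kq_i\kappa_j$, and they are still linearly independent over $\mathbb Q$. Equation (4) gains the nonzero factor $\prod_{a\in S_k}\theta_{ia}$. The rest of the proof is unchanged.

**RMS normalization.** Suppose the heads and the non-residual branch of each MLP receive
$$\frac{\gamma\odot y}{\sqrt{\epsilon+\|y\|^2/D}}$$
in place of each row $y$, where $\epsilon>0$ is fixed and $\gamma$ is a weight. The transformer remains analytic. By Theorem 3.1, it suffices to show that the derivatives $Y=(Y_{kij})$ are algebraically independent as functions of $(W,X)$.

Obtain $W(\delta)$ from $W^*$ by dividing $W_Q$ and $W_K$ by $\delta$, and setting every entry of every $\gamma$ to $\sqrt\epsilon$. Then $T^\delta(X)=\delta^{-1}T_{W(\delta)}(\delta X)$ is the transformer of Lemma 4.3 with the normalization $y\mapsto y/\sqrt{1+\delta^2\|y\|^2/(\epsilon D)}$. It extends analytically to $\delta=0$, where the normalization disappears. The corresponding derivatives $Y^\delta$ of $T^\delta$ satisfy
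$$Y(W(\delta),\delta X)=\delta^{1-r}Y^\delta(X).$$

Suppose $P(Y)\equiv0$ for a nonzero polynomial $P$. If $r=1$, letting $\delta\to0$ gives $P(Y^0)\equiv0$. If $r>1$, multiplying by $\delta^{(r-1)\deg P}$ and letting $\delta\to0$ shows that the top homogeneous part of $P$ vanishes on $Y^0$. Both conclusions contradict Lemma 4.3.
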